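\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Rn}{{\mathbb{R}^n}}
\newcommand{\ellqp}{{\ell_{q(\cdot)}(L_{p(\cdot)})}}
\newcommand{\Bes}{{B^{s(\cdot)}_{p(\cdot),q(\cdot)}}}
\renewcommand{\P}{\mathcal{P}(\Rn)}
\newcommand{\esssup}{\operatorname*{ess\,sup}}
\newcommand{\essinf}{\operatorname*{ess\,inf}}

\title{The triangle inequality in the spaces of variable integrability and summability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine all exponents for which the quasi-norm of the Almeida--H\"ast\"o space $\ellqp$ is a norm.
This happens if and only if $p,q\ge1$ and there is a constant $c\in[0,1]$ such that
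$(1/q-c)^2\le (p-1)(1/q)(1-1/q)$ almost everywhere on $\{p<\infty\}$.
The three sufficient conditions of Almeida--H\"ast\"o and Kempka--Vyb\'\i ral correspond to $c=0$, $c=1$ and $c=1/q$.
We also show that for arbitrary $p,q\ge1$ the quasi-norm is equivalent to a norm, and we find the best constant
of equivalence for every pair of exponents. It is at most $2^{1/p^-}$, and this bound is sharp.
For continuous exponents, the same criteria hold for the associated Besov spaces.
\end{abstract}

{\bf Subj. Class.}: Primary 46E35; Secondary 46E30, 46A16

\section{Introduction}

The spaces $\ellqp$ were introduced by Almeida and H\"ast\"o \cite{AH} in order to define Besov spaces in which
all three indices depend on the point. We use the definitions of \cite{AH,KV}. The theory of variable Lebesgue
spaces on which they rest can be found in \cite{DHHR}.

Let $\P$ be the set of measurable functions $p:\Rn\to(0,\infty]$ with $p^-:=\essinf p>0$. We write
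$p^+:=\esssup p$, $\Omega_0:=\{p<\infty\}$ and $\Omega_\infty:=\{p=\infty\}$, and a prime denotes the conjugate exponent.
Put $\varphi_p(t)=t^p$ for $p<\infty$, and let $\varphi_\infty$ be $0$ on $[0,1]$ and $\infty$ on $(1,\infty)$.
The modular and the quasi-norm of $L_{p(\cdot)}(\Rn)$ are
$$
\varrho_p(h)=\int_\Rn\varphi_{p(x)}(|h(x)|)\,dx,\qquad \|h\|_p=\inf\{\mu>0:\varrho_p(h/\mu)\le1\}.
$$
The inequalities $\|h\|_p\le1$ and $\varrho_p(h)\le1$ are equivalent, and $\|\cdot\|_p$ is a norm when $p^-\ge1$.

Given a second exponent $q\in\P$, we write throughout
$$
\theta(x):=1/q(x),\qquad\text{with } 1/\infty:=0.
$$
For a sequence $f=(f_\nu)_{\nu\in\N_0}$ of measurable functions let
$$
\varrho_{p,q}(f)=\sum_{\nu=0}^\infty\inf\{\lambda>0:\varrho_p(\lambda^{-\theta}f_\nu)\le1\},\qquad
\|f|\ellqp\|=\inf\{\mu>0:\varrho_{p,q}(f/\mu)\le1\}.
$$
We abbreviate the last expression to $\|f\|_{p,q}$. It is a quasi-norm on the space $\ellqp$ of sequences
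for which it is finite \cite[Theorem 3.8]{AH}. It is monotone in $|f|$, and the definitions give
\begin{equation}\label{eq:power}
\|f\|_{p,q}^r=\bigl\||f|^r\bigr\|_{p/r,\,q/r},\qquad r>0.
\end{equation}

Almeida and H\"ast\"o asked whether $\|\cdot\|_{p,q}$ is a norm as soon as $p,q\ge1$. They proved this when $q$ is
constant and when $1/p+1/q\le1$. Kempka and Vyb\'\i ral \cite{KV} added the case $1\le q\le p$, and showed by an example
that the answer is negative in general. Later work has dealt with completeness and separability \cite{GG} and with
strict and uniform convexity \cite{RG}. As far as we know, the list of three sufficient conditions has not been extended;
see for instance \cite[Section 2]{RG}.

Section \ref{sec:norm} gives a condition which is both necessary and sufficient. Section \ref{sec:equiv} shows that the
question of Almeida and H\"ast\"o has a positive answer up to equivalence, and computes the best constant.
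Both sections allow arbitrary measurable exponents, including infinite values. Section \ref{sec:besov} treats Besov spaces.

\section{Which exponents make $\|\cdot|\ellqp\|$ a norm?}\label{sec:norm}

It was observed in \cite[Remark 2]{KV} that the known conditions cannot be combined pointwise: it is not enough
that each $x$ satisfies one of them. Our main result explains this. The conditions belong to a family indexed
by a number $c$, and this number has to be the same at almost all points.

\begin{thm}\label{thm:main}
For $p,q\in\P$ the following statements are equivalent.
\begin{enumerate}
\item[(i)] $\|\cdot|\ellqp\|$ is a norm.
\item[(ii)] The modular $\varrho_{p,q}$ is convex.
\item[(iii)] $p^-\ge1$, $q^-\ge1$, and there is a constant $c\in[0,1]$ such that
\begin{equation}\label{eq:C}
\Bigl(\frac1{q(x)}-c\Bigr)^2\le\bigl(p(x)-1\bigr)\,\frac1{q(x)}\Bigl(1-\frac1{q(x)}\Bigr)
\quad\text{for almost every }x\in\Omega_0.
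\end{equation}
\end{enumerate}
\end{thm}

The implication (ii)$\Rightarrow$(i) is standard, since $\|\cdot\|_{p,q}$ is the Minkowski functional of
$\{\varrho_{p,q}\le1\}$. The other two implications both come from the following identity. For $c\in\R$ put
$$
S(t):=\int_1^t\tau^{-2c}\,d\tau,\qquad t>0.
$$

\begin{lem}\label{lem:ode}
Let $p\in[1,\infty)$, $\theta\in[0,1]$ and $\alpha,\beta,c\in\R$ be numbers, and let $u=\alpha+\beta S$.
Wherever $u>0$, the function $y(t)=t^\theta u(t)^{1/p}$ satisfies
$$
\frac{t^2y''(t)}{y(t)}=D\Bigl(\frac{tu'(t)}{p\,u(t)}\Bigr),\qquad\text{where}\quad
D(z):=-(p-1)z^2+2(\theta-c)z-\theta(1-\theta).
$$
Moreover, $D\le0$ on $\R$ if and only if $(\theta-c)^2\le(p-1)\theta(1-\theta)$.
\end{lem}

\begin{proof}
Let $z=tu'/(pu)$. Then $ty'/y=\theta+z$. Since $tu''=-2cu'$, we have $tz'=(1-2c)z-pz^2$. Therefore
$$
t^2y''/y=tz'+(\theta+z)^2-(\theta+z)=D(z).
$$
For $p>1$ the last assertion is the discriminant test. For $p=1$ both conditions say that $\theta=c$.
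\end{proof}

\subsection{Positive results}

As in \cite{KV}, we estimate the integrand belonging to a convex combination of two functions by a convex
combination of the two integrands, with a weight $w$ independent of $x$. The new point is the choice of $w$.

\begin{proof}[Proof of {\rm(iii)$\Rightarrow$(ii)}]
Let $f,g$ be functions and let $\lambda,\Lambda>0$ satisfy $\varrho_p(\lambda^{-\theta}f)\le1$ and
$\varrho_p(\Lambda^{-\theta}g)\le1$. Let $0<a<1$ and $A:=a\lambda+(1-a)\Lambda$. It is enough to prove
\begin{equation}\label{eq:goal}
\varrho_p\bigl(A^{-\theta}(af+(1-a)g)\bigr)\le1,
\end{equation}
because taking infima over $\lambda$ and $\Lambda$ then shows that each summand of $\varrho_{p,q}$ is convex.

For $\lambda=\Lambda$, \eqref{eq:goal} follows from the convexity of $\varrho_p$. Otherwise, since $S$ is strictly increasing,
there is a unique $w\in(0,1)$ with
$$
S(A)=wS(\lambda)+(1-w)S(\Lambda).
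$$
On $\Omega_0$ put $F=(\lambda^{-\theta}|f|)^p$ and $G=(\Lambda^{-\theta}|g|)^p$.
Fix $x\in\Omega_0$ at which \eqref{eq:C} holds, and choose $u=\alpha+\beta S$ with $u(\lambda)=F(x)$ and $u(\Lambda)=G(x)$.
Then $u(A)=wF(x)+(1-w)G(x)$. Either $u\equiv0$, or $u>0$ strictly between $\lambda$ and $\Lambda$.
By Lemma \ref{lem:ode} and continuity, $y(t)=t^{\theta(x)}u(t)^{1/p(x)}$ is concave on the closed interval with these endpoints.
Hence
$$
a|f(x)|+(1-a)|g(x)|=ay(\lambda)+(1-a)y(\Lambda)\le y(A)=A^{\theta(x)}\bigl(wF(x)+(1-w)G(x)\bigr)^{1/p(x)}.
$$
So $\Omega_0$ contributes at most $w\int_{\Omega_0}F+(1-w)\int_{\Omega_0}G\le1$ to the modular in \eqref{eq:goal}.
Almost everywhere on $\Omega_\infty$ the concavity of $t\mapsto t^{\theta(x)}$ gives
$$
a|f|+(1-a)|g|\le a\lambda^\theta+(1-a)\Lambda^\theta\le A^\theta,
$$
so $\Omega_\infty$ contributes nothing.
\end{proof}

\subsection{Counterexamples}

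We first rewrite the quasi-norm in a form which will be used in the rest of the paper.

\begin{lem}\label{lem:formula}
For $p,q\in\P$ we have
\begin{equation}\label{eq:formula}
\|f\|_{p,q}=\inf\Bigl\{\sup_\nu\|\lambda_\nu^{-\theta}f_\nu\|_p:\ \lambda_\nu>0,\ \sum_\nu\lambda_\nu\le1\Bigr\},
\end{equation}
where any indices with $f_\nu=0$ may be left out. In particular,
\begin{equation}\label{eq:equal}
\|(\underbrace{h,\dots,h}_{N},0,\dots)\|_{p,q}=\|N^\theta h\|_p.
\end{equation}
\end{lem}

\begin{proof}
Vanishing entries do not contribute to $\varrho_{p,q}$. If the supremum in \eqref{eq:formula} is smaller than $\mu$, then
$\varrho_{p,q}(f/\mu)\le\sum\lambda_\nu\le1$. Conversely, let $\varrho_{p,q}(f/\mu)\le1$ and $\varepsilon>0$. There are
$\lambda_\nu>0$ with $\sum\lambda_\nu\le1+\varepsilon$ and $\|\lambda_\nu^{-\theta}f_\nu\|_p\le\mu$. Dividing all $\lambda_\nu$ by
$1+\varepsilon$ increases these quasi-norms at most by the factor $(1+\varepsilon)^{1/q^-}$. This proves \eqref{eq:formula}.
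In \eqref{eq:equal} the choice $\lambda_\nu=1/N$ is optimal, because one of the $N$ weights is always at most $1/N$.
\end{proof}

\begin{lem}\label{lem:nec}
Let $p,q\in\P$ and $r>0$. If there is a constant $C$ with $\|\sum_jf^j\|_{p,q}^r\le C\sum_j\|f^j\|_{p,q}^r$
for all finite families $(f^j)$ in $\ellqp$, then $r\le\min(p^-,q^-)$.
\end{lem}

\begin{proof}
Let $q^-<t<\infty$, and let $h$ with $\|h\|_p=1$ vanish outside $\{q<t\}$. Let $f^j$, $0\le j<N$, have the entry $h$ at
position $j$ and zeros elsewhere. Then $\|f^j\|_{p,q}=1$ and $\|\sum f^j\|_{p,q}\ge N^{1/t}$ by \eqref{eq:equal}.
Letting $N\to\infty$ gives $r\le t$.
If $p^-<t<\infty$, take instead $f^j=(h_j,0,\dots)$, where the $h_j$ live on disjoint subsets of $\{p<t\}$ and
$\varrho_p(h_j)=1$. For $N\ge2$ we have $\varrho_p(N^{-1/t}\sum h_j)>1$, and again $r\le t$.
\end{proof}

We now construct a counterexample whenever \eqref{eq:C} cannot be satisfied. The device of adding
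a sequence with two entries to the sequence with these entries interchanged is taken from \cite[Theorem 2]{KV}.

\begin{proof}[Proof of {\rm(i)$\Rightarrow$(iii)}]
Lemma \ref{lem:nec} gives $p^-,q^-\ge1$, and we may assume that $p,q\ge1$ everywhere.
Suppose that no $c\in[0,1]$ satisfies \eqref{eq:C}. Then $|\Omega_0|>0$, and since $0\le\theta\le1$, no real $c$
satisfies \eqref{eq:C} either. With $R:=\sqrt{(p-1)\theta(1-\theta)}$, the condition reads $\theta-R\le c\le\theta+R$.
We can therefore fix a number $c$ with
$$
\essinf_{\Omega_0}\,(\theta+R)<c<\esssup_{\Omega_0}\,(\theta-R).
$$
Let $S$ correspond to this $c$, and let $D_x$ be the polynomial of Lemma \ref{lem:ode} for $p(x)$, $\theta(x)$ and $c$.
The disjoint subsets $\{\theta-c>R\}$ and $\{\theta-c<-R\}$ of $\Omega_0$ have positive measure.
At each point of the first one, $D_x(z)>0$ for some rational $z>0$. At each point of the second one, $D_x(z)>0$ for some rational $z<0$.
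By countable additivity there are numbers $z_+>0>z_-$ and $\delta>0$, and disjoint sets $E_+,E_-$ of finite positive measure, such that
$$
p(x)\le1/\delta\quad\text{and}\quad D_x(z_\pm)\ge\delta\qquad\text{for }x\in E_\pm.
$$

Let $E=E_+\cup E_-$ and $\zeta=z_+\chi_{E_+}+z_-\chi_{E_-}$. As $\zeta$ changes sign, there is a function
$v=v_+\chi_{E_+}+v_-\chi_{E_-}$ with constants $v_\pm>0$ such that
$$
\int_E v\,dx=1\qquad\text{and}\qquad\int_E v\,p\,\zeta\,dx=0.
$$
For $t$ close to $1$ we have $1+p\zeta S(t)\ge1/2$ on $E$, and we define
$$
h_t(x):=t^{\theta(x)}\Bigl[v(x)\bigl(1+p(x)\zeta(x)S(t)\bigr)\Bigr]^{1/p(x)}\quad\text{for }x\in E,
$$
and $h_t:=0$ outside $E$. By the choice of $v$ we have $\varrho_p(t^{-\theta}h_t)=1$, and so
\begin{equation}\label{eq:ht}
\|t^{-\theta}h_t\|_p=1.
\end{equation}
On the other hand, Lemma \ref{lem:ode} gives
$$
\partial_t^2h_t(x)=\frac{h_t(x)}{t^2}\,D_x\Bigl(\frac{\zeta(x)\,t^{1-2c}}{1+p(x)\zeta(x)S(t)}\Bigr),\qquad x\in E.
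$$
As $t\to1$, the argument of $D_x$ tends to $\zeta(x)$ and $h_t/h_1$ tends to $1$, both uniformly on $E$.
The coefficients of $D_x$ are bounded on $E$. Hence there is $\varepsilon\in(0,1)$ such that
$\partial_t^2h_t\ge\delta h_1/2$ for $|t-1|\le\varepsilon$. It follows that
\begin{equation}\label{eq:convex}
h_{1+\varepsilon}+h_{1-\varepsilon}\ge(2+\delta\varepsilon^2/2)\,h_1.
\end{equation}

Finally, let
$$
f=2^{-\theta}(h_{1+\varepsilon},h_{1-\varepsilon},0,\dots),\qquad g=2^{-\theta}(h_{1-\varepsilon},h_{1+\varepsilon},0,\dots).
$$
Using the weights $(1\pm\varepsilon)/2$ in \eqref{eq:formula}, we get $\|f\|_{p,q}\le1$ and $\|g\|_{p,q}\le1$ from \eqref{eq:ht}.
But \eqref{eq:equal}, \eqref{eq:convex} and \eqref{eq:ht} yield
$$
\|f+g\|_{p,q}=\|h_{1+\varepsilon}+h_{1-\varepsilon}\|_p\ge2+\delta\varepsilon^2/2>2.
$$
This contradicts (i) and completes the proof of Theorem \ref{thm:main}.
\end{proof}

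\begin{rem}
Let $p,q\ge1$. For $c=0$, condition \eqref{eq:C} means $1/p+1/q\le1$. For $c=1$ it means $q\le p$.
For constant $q$ it holds with $c=1/q$. These are the three cases of \cite[Theorem 1]{KV}.
Other values of $c$ give new cases. For example, $c=1/2$ shows that $\|\cdot\|_{p,q}$ is a norm
whenever $q(x)q'(x)\le4p(x)$ almost everywhere.
\end{rem}

\begin{rem}
If $p\in[1,\infty)$ is constant and $q^-\ge1$, then $\|\cdot\|_{p,q}$ is a norm if and only if
$$
\sqrt{\frac1{q^-}\cdot\frac1{q^+}}+\sqrt{\Bigl(1-\frac1{q^-}\Bigr)\Bigl(1-\frac1{q^+}\Bigr)}\ \ge\ \frac1{\sqrt p}.
$$
Indeed, for fixed $p$ and $c$ the values of $\theta$ allowed by \eqref{eq:C} form a closed interval. So only
$1/q^+=\sin^2\alpha$ and $1/q^-=\sin^2\beta$ matter, where $0\le\alpha\le\beta\le\pi/2$. The two corresponding intervals
$[\theta-R,\theta+R]$ meet exactly when
$$
\sin(\beta+\alpha)\sin(\beta-\alpha)\le\sqrt{p-1}\,\sin(\beta+\alpha)\cos(\beta-\alpha),
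$$
that is, when $\cos(\beta-\alpha)\ge p^{-1/2}$. Thus for $p=1$ only constant $q$ give a norm.
For $p=2$ we get a norm if $(q^-,q^+)=(6/5,6)$, but not if $(q^-,q^+)=(8/7,8)$.
\end{rem}

\section{How far is $\|\cdot|\ellqp\|$ from a norm?}\label{sec:equiv}

Let $K(p,q)\in[1,\infty]$ be the smallest constant such that
$$
\Bigl\|\sum_{j=1}^Nf^j\Bigr\|_{p,q}\le K(p,q)\sum_{j=1}^N\|f^j\|_{p,q}
$$
for all $N$ and all $f^1,\dots,f^N\in\ellqp$. If it is finite, the infimum $\|f\|_\circ$ of $\sum\|f^j\|_{p,q}$ over all
finite decompositions $f=\sum f^j$ is a norm, and
$$
\|f\|_\circ\le\|f\|_{p,q}\le K(p,q)\|f\|_\circ.
$$
Clearly no norm satisfies these two inequalities with a smaller constant.

\subsection{The best constant of equivalence}

We denote by $|\cdot|_r$ the $\ell_r$-norm on $\R^2$.

\begin{thm}\label{thm:K}
Let $p,q\in\P$ with $p^-\ge1$ and $q^-\ge1$. Then
\begin{equation}\label{eq:K}
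K(p,q)=\sup_{0<a,b<1}\ \inf_{0<w<1}\ \esssup_{x\in\Rn}\
\biggl|\biggl(\frac{a^{1-\theta(x)}b^{\theta(x)}}{w^{1/p(x)}},\
\frac{(1-a)^{1-\theta(x)}(1-b)^{\theta(x)}}{(1-w)^{1/p(x)}}\biggr)\biggr|_{p'(x)}.
\end{equation}
In particular, $K(p,q)\le2^{1/p^-}$. Equality holds if $p$ is constant, $q^-=1$ and $q^+=\infty$.
\end{thm}

The proof uses a lemma about $L_{p(\cdot)}$ alone.

\begin{lem}\label{lem:two}
Let $p^-\ge1$, and let $\alpha,\beta$ be bounded, strictly positive, measurable functions. Then
$$
\sup_{\|g_1\|_p,\,\|g_2\|_p\le1}\|\alpha g_1+\beta g_2\|_p=\inf_{0<w<1}\ \esssup_{x\in\Rn}\
\biggl|\biggl(\frac{\alpha(x)}{w^{1/p(x)}},\frac{\beta(x)}{(1-w)^{1/p(x)}}\biggr)\biggr|_{p'(x)}.
$$
\end{lem}

\begin{proof}
Call the left-hand side $L$. By homogeneity in $(\alpha,\beta)$, it suffices to show that $L\le1$ if and only if
the essential supremum is at most $1$ for some $w\in(0,1)$. By the duality of $|\cdot|_{p(x)}$ and $|\cdot|_{p'(x)}$,
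the latter means that $\alpha+\beta\le1$ almost everywhere on $\Omega_\infty$ and that, for almost every $x\in\Omega_0$,
\begin{equation}\label{eq:Psi}
\Psi_x(u,v):=\bigl(\alpha(x)u^{1/p(x)}+\beta(x)v^{1/p(x)}\bigr)^{p(x)}\le wu+(1-w)v\qquad\text{for all }u,v\ge0.
\end{equation}
These conditions imply $L\le1$: take $u=|g_1|^p$, $v=|g_2|^p$ and integrate.

Conversely, let $L\le1$. The choice $g_1=g_2=\chi_{\Omega_\infty}$ gives the condition on $\Omega_\infty$.
We may assume $|\Omega_0|>0$, and we put $M(u,v)=\esssup_{x\in\Omega_0}\Psi_x(u,v)$. We claim that
\begin{equation}\label{eq:M}
M(v+1,v)+M(u,u+1)\le u+v+1,\qquad u,v\ge0.
\end{equation}
Let $M_1<M(v+1,v)$ and $M_2<M(u,u+1)$. There are disjoint sets $E_1,E_2\subset\Omega_0$ of finite positive measure
with $\Psi_x(v+1,v)>M_1$ on $E_1$ and $\Psi_x(u,u+1)>M_2$ on $E_2$. With $\xi_i=\chi_{E_i}/|E_i|$, the functions
$$
F=\frac{(v+1)\xi_1+u\,\xi_2}{u+v+1},\qquad G=\frac{v\,\xi_1+(u+1)\xi_2}{u+v+1}
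$$
have integral $1$. Take $g_1=F^{1/p}$ and $g_2=G^{1/p}$ on $E_1\cup E_2$, and zero elsewhere.
Since $\Psi_x$ is homogeneous of degree one, we obtain
$$
1\ge\varrho_p(\alpha g_1+\beta g_2)=\int_{E_1\cup E_2}\Psi_x(F(x),G(x))\,dx\ge\frac{M_1+M_2}{u+v+1}.
$$
This proves \eqref{eq:M}. Now let $w:=\sup_{v\ge0}\bigl(M(v+1,v)-v\bigr)$. By \eqref{eq:M},
$$
M(v+1,v)\le v+w\qquad\text{and}\qquad M(u,u+1)\le u+1-w.
$$
Taking $u=v=0$ shows that $0<w<1$. Outside a single null set, the inequality in \eqref{eq:Psi} therefore holds at all pairs
$(v+1,v)$ and $(u,u+1)$ with rational $u,v\ge0$. By continuity and homogeneity it holds at all pairs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K}]
\emph{Step 1.} We show that $K(p,q)=\kappa$, where
\begin{equation}\label{eq:kappa}
\kappa:=\sup\Bigl\|\sum_{j=1}^Na_j^{1-\theta}b_j^\theta g_j\Bigr\|_p.
\end{equation}
The supremum is over all $N$, all positive numbers $a_j,b_j$ with $\sum a_j=\sum b_j=1$, and all $g_j$ with $\|g_j\|_p\le1$.

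Let $\|f^j\|_{p,q}<a_j$ with $\sum a_j=1$. By Lemma \ref{lem:formula} we can write
\begin{equation}\label{eq:rep}
f^j_\nu=a_j\lambda_{j\nu}^\theta\,g_{j\nu},\qquad \lambda_{j\nu}>0,\quad\sum_\nu\lambda_{j\nu}\le1,\quad\|g_{j\nu}\|_p\le1.
\end{equation}
Put $A_\nu=\sum_ja_j\lambda_{j\nu}$ and $b_{j\nu}=a_j\lambda_{j\nu}/A_\nu$. Then $\sum_\nu A_\nu\le1$, $\sum_jb_{j\nu}=1$ and
$$
A_\nu^{-\theta}\sum_jf_\nu^j=\sum_ja_j^{1-\theta}b_{j\nu}^\theta\,g_{j\nu}.
$$
So $\|\sum f^j\|_{p,q}\le\kappa$, and $K(p,q)\le\kappa$ by homogeneity.

For the converse we have to bound each norm in \eqref{eq:kappa} by $K(p,q)$. By continuity we may assume that the $a_j$ are rational.
Replacing a triple $(a_j,b_j,g_j)$ by $k$ copies of $(a_j/k,b_j/k,g_j)$ does not change the sum, so we may even assume
that $a_j=1/N$ for all $j$. Define $f^j_\nu=b_{j+\nu}^\theta\,g_{j+\nu}$ for $0\le\nu<N$, with indices modulo $N$,
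and $f^j_\nu=0$ for $\nu\ge N$. Then $\|f^j\|_{p,q}\le1$ by \eqref{eq:formula}. The first $N$ entries of $\sum_jf^j$
are all equal to $\sum_jb_j^\theta g_j$. Hence \eqref{eq:equal} gives
$$
N\Bigl\|\sum_jN^{\theta-1}b_j^\theta g_j\Bigr\|_p=\Bigl\|\sum_jf^j\Bigr\|_{p,q}\le N\,K(p,q).
$$

\emph{Step 2.} It is enough to take $N=2$ in \eqref{eq:kappa}. To see this, keep the functions $g_j$ and the ratios $t_j=b_j/a_j$ fixed.
Then $\|\sum a_jt_j^\theta g_j\|_p$ is a convex function of $(a_j)$ on the compact polytope
$$
\Bigl\{a_j\ge0,\quad\sum a_j=1,\quad\sum a_jt_j=1\Bigr\}.
$$
It attains its maximum at a vertex, and a vertex has at most two nonzero coordinates. A single term can be split into two as in Step 1.
Now \eqref{eq:K} follows from Lemma \ref{lem:two} with
$$
\alpha=a^{1-\theta}b^\theta,\qquad\beta=(1-a)^{1-\theta}(1-b)^\theta.
$$

\emph{Step 3.} Choose $w=(a+b)/2$. Then $\alpha\le2w$ and $\beta\le2(1-w)$, while $\alpha+\beta\le1$ by H\"older's inequality.
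Consequently, at almost every point,
$$
\bigl|\bigl(\alpha w^{-1/p},\beta(1-w)^{-1/p}\bigr)\bigr|_{p'}\le2^{1/p}\,\bigl|\bigl(\alpha^{1/p'},\beta^{1/p'}\bigr)\bigr|_{p'}\le2^{1/p^-}.
$$
Finally, let $p$ be constant, $q^-=1$ and $q^+=\infty$. The case $p=\infty$ is trivial. For $p<\infty$ take $g_1,g_2$ of norm one
which vanish outside $\{\theta>1-\varepsilon\}$ and $\{\theta<\varepsilon\}$, respectively. Letting $\varepsilon\to0$ in \eqref{eq:kappa}
gives $\kappa\ge(b^p+(1-a)^p)^{1/p}$. This tends to $2^{1/p}$ as $a\to0$ and $b\to1$.
\end{proof}

Recall that a quasi-norm is an $r$-norm if its $r$-th power is subadditive. Up to equivalence, the rule known
for constant exponents holds in the whole range.

\begin{cor}\label{cor:r}
Let $p,q\in\P$ and $0<r\le1$. Then $\|\cdot|\ellqp\|$ is equivalent to an $r$-norm if and only if $r\le\min(p^-,q^-)$.
In particular, $\ellqp$ is normable if and only if $p,q\ge1$ almost everywhere.
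\end{cor}

\begin{proof}
Necessity follows from Lemma \ref{lem:nec}. If $r\le\min(p^-,q^-)$, then \eqref{eq:power} and Theorem \ref{thm:K} give
$$
\Bigl\|\sum_jf^j\Bigr\|_{p,q}^r\le\Bigl\|\sum_j|f^j|^r\Bigr\|_{p/r,\,q/r}\le2^{r/p^-}\sum_j\|f^j\|_{p,q}^r.
$$
So the infimum of $(\sum\|f^j\|_{p,q}^r)^{1/r}$ over all finite decompositions $f=\sum f^j$ is an equivalent $r$-norm.
\end{proof}

\subsection{A fixed number of summands}

The example in \cite{KV} consists of two sequences of quasi-norm $1$ whose sum has quasi-norm $3$.
The case $N=2$ of the next theorem shows that this example is extremal.

\begin{thm}\label{thm:N}
Let $p^-\ge1$, $q^-\ge1$ and $N\ge2$. Then for all $f^1,\dots,f^N\in\ellqp$,
$$
\Bigl\|\sum_{j=1}^Nf^j\Bigr\|_{p,q}\le\Bigl(2-\frac1N\Bigr)\sum_{j=1}^N\|f^j\|_{p,q}.
$$
No smaller constant works for all such exponents.
\end{thm}

\begin{proof}
Let again $\|f^j\|_{p,q}<a_j$ with $\sum a_j=1$, and use \eqref{eq:rep}. Put $\gamma_j=a_j/(a_j+1-1/N)$.
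This is a concave function of $a_j$, so $\sum\gamma_j\le1$ by Jensen's inequality. Hence the numbers
$A_\nu=\sum_j\gamma_j\lambda_{j\nu}$ satisfy $\sum A_\nu\le1$. Fix $\nu$ and let $t_j=\lambda_{j\nu}/A_\nu$. Then
$$
\Bigl\|A_\nu^{-\theta}\sum_jf_\nu^j\Bigr\|_p\le\sum_ja_j\max(1,t_j)\le\max_j\Bigl(\frac{a_j}{\gamma_j}+1-a_j\Bigr)=2-\frac1N.
$$
In the second step we estimated a convex function on the simplex $\{t_j\ge0,\ \sum\gamma_jt_j=1\}$ by its largest value at a vertex.
The inequality now follows from \eqref{eq:formula}.

For sharpness we use the exponents of \cite{KV}. Let $Q_0,Q_1$ be disjoint unit cubes, $p\equiv1$, $q=\infty$ on $Q_1$ and $q=1$ elsewhere.
For $0\le j<N$, let $f^j$ have the entry $\chi_{Q_0}$ at position $j$, the entry $\chi_{Q_1}$ at all other positions $\nu<N$, and zeros afterwards.
Then $\varrho_{p,q}(f^j)=1$, so $\|f^j\|_{p,q}\le1$. By \eqref{eq:equal},
$\|\sum f^j\|_{p,q}=\|N\chi_{Q_0}+(N-1)\chi_{Q_1}\|_1=2N-1$.
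\end{proof}

\section{What happens in the Besov spaces?}\label{sec:besov}

Let $\widehat u(\xi)=\int e^{-ix\cdot\xi}u(x)\,dx$. Following \cite[Definition 5.1]{AH}, fix Schwartz functions $\Phi_0,\Phi$
such that $\widehat\Phi_0$ is supported in $\{|\xi|\le2\}$ and has no zeros in $\{|\xi|\le5/3\}$, while $\widehat\Phi$ is supported
in $\{1/2\le|\xi|\le2\}$ and has no zeros in $\{3/5\le|\xi|\le5/3\}$. Put $\Phi_\nu=2^{\nu n}\Phi(2^\nu\cdot)$ for $\nu\ge1$.
For real-valued $s\in L_\infty(\Rn)$, the space $\Bes$ consists of the complex tempered distributions $u$ with
$$
\|u|\Bes\|:=\bigl\|(2^{\nu s(\cdot)}\,\Phi_\nu*u)_\nu\bigr\|_{p,q}<\infty.
$$
Only very special sequences occur here, so the triangle inequality might hold under weaker assumptions. We show that it does not.
Our hypotheses cover the log-H\"older continuous exponents of \cite{AH}.
Duality of such spaces was studied by Izuki and Noi \cite{IN}. Normability is of course automatic whenever a space is identified with a dual space;
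the statement below also covers the endpoints and gives the converse.

\begin{thm}\label{thm:B}
Let $p,q\in\P$ with $1/p$ and $1/q$ continuous, and let $s\in L_\infty(\Rn)$.
\begin{enumerate}
\item[(i)] For $0<r\le1$, $\|\cdot|\Bes\|$ is equivalent to an $r$-norm if and only if $r\le\min(p^-,q^-)$.
\item[(ii)] $\|\cdot|\Bes\|$ is a norm if and only if condition {\rm(iii)} of Theorem \ref{thm:main} holds.
\end{enumerate}
\end{thm}

For the proof we freeze the exponents at distinct points $x_1,\dots,x_m\in\Rn$. Let $Q_1,\dots,Q_m$ be disjoint unit cubes.
Let $(\tilde p,\tilde q)$ be equal to $(p(x_l),q(x_l))$ on $Q_l$, and to $(p(x_1),q(x_1))$ outside the cubes. For a matrix
$\sigma=(\sigma_{\nu l})\in\C^{N\times m}$ put
$$
\|\sigma\|_*:=\Bigl\|\Bigl(\sum_{l=1}^m\sigma_{\nu l}\chi_{Q_l}\Bigr)_{\nu=1}^N\Bigr\|_{\tilde p,\tilde q}.
$$

\begin{lem}\label{lem:freeze}
Under the assumptions of Theorem \ref{thm:B}, there are linear maps $T_k:\C^{N\times m}\to\mathcal S(\Rn)$ such that
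$\|T_k\sigma|\Bes\|\to\|\sigma\|_*$ as $k\to\infty$, for every $\sigma$.
\end{lem}

\begin{proof}
Put $r_0=\frac12\min(1,p^-,q^-)$. By \eqref{eq:power} and Theorem \ref{thm:main} with $c=0$, both $\|\cdot\|_{p,q}$ and $\|\cdot\|_p$
are $r_0$-norms. All indices $j,k$ below are taken sufficiently large.

\emph{Step 1.} Choose $\eta\in\mathcal S(\Rn)$ with $\eta(0)=1$ and with $\widehat\eta$ supported in the unit ball, and fix a unit vector $\omega$. Let
$$
h_{jl}(x)=e^{i2^j\omega\cdot x}\,\eta\bigl(2^{j/2}(x-x_l)\bigr),\qquad B_{jl}=\{|x-x_l|<2^{-j/4}\}.
$$
The function $\widehat h_{jl}$ is supported in $\{|\xi-2^j\omega|\le2^{j/2}\}$. So $\widehat u_{jl}=\widehat h_{jl}/\widehat\Phi_j$ defines a
Schwartz function with $\Phi_j*u_{jl}=h_{jl}$ and $\Phi_\nu*u_{jl}=0$ for $|\nu-j|\ge2$. For every $M$ we have
\begin{equation}\label{eq:small}
|h_{jl}(x)|\,\chi_{\Rn\setminus B_{jl}}(x)+|\Phi_{j\pm1}*u_{jl}(x)|\le C_M2^{-jM}(1+|x|)^{-M}.
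\end{equation}
For the first term this follows from the decay of $\eta$, because $2^{j/2}|x-x_l|\ge2^{j/4}\max(1,|x-x_l|)$ outside $B_{jl}$.
For the second term, note that $\widehat\Phi$ vanishes to infinite order at $\omega/2$ and $2\omega$. Hence on the support of $\widehat h_{jl}$
every derivative of $\widehat\Phi_{j\pm1}$ is $O(2^{-jM})$ for all $M$. On this set, whose measure is $O(2^{jn/2})$,
every derivative of $\widehat u_{jl}$ is bounded uniformly in $j$. Fourier inversion and integration by parts give \eqref{eq:small}.

Put
$$
d_{jl}=\|2^{js}h_{jl}\chi_{B_{jl}}\|_p,\qquad\psi_{jl}=2^{js}h_{jl}\chi_{B_{jl}}/d_{jl}.
$$
We have $|h_{jl}|\ge1/2$ on a ball around $x_l$ of radius comparable to $2^{-j/2}$, and $\|\chi_E\|_p\ge|E|^{1/p^-}$ when $0<|E|\le1$.
Thus $d_{jl}\ge2^{-Cj}$ for some $C$. Define
$$
T_k\sigma=\sum_{\nu=1}^N\sum_{l=1}^m\sigma_{\nu l}\,\frac{u_{k+3\nu,l}}{d_{k+3\nu,l}}.
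$$
Let $f^{(k)}$ be the sequence with the entry $\sum_l\sigma_{\nu l}\psi_{k+3\nu,l}$ at position $k+3\nu$, $1\le\nu\le N$, and zeros elsewhere.
It differs from $(2^{js}\Phi_j*T_k\sigma)_j$ in at most $3N$ entries. By \eqref{eq:small}, the differences tend to zero in $L_{p(\cdot)}$.
As $\|\cdot\|_{p,q}$ is an $r_0$-norm, it remains to prove that $\|f^{(k)}\|_{p,q}\to\|\sigma\|_*$.

\emph{Step 2.} For $t\in[0,\infty)^m$ let $H_j(t)=\|\sum_lt_l\psi_{jl}\|_p$ and $H(t)=\|\sum_lt_l\chi_{Q_l}\|_{\tilde p}$.
The balls $B_{j1},\dots,B_{jm}$ are disjoint, so both expressions are at least $\max t_l$. We claim that $H_j\to H$.

For $0\le\tau<1$ we have $\varrho_p(\tau\psi_{jl})\to\varphi_{p(x_l)}(\tau)$. Indeed, if $p(x_l)<\infty$, then
$\sup_{B_{jl}}|p-p(x_l)|\to0$ and $\varrho_p(\psi_{jl})=1$. If $p(x_l)=\infty$, then $\inf_{B_{jl}}p\to\infty$ and $\varrho_p(\psi_{jl})\le1$.
Therefore
\begin{equation}\label{eq:modconv}
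\varrho_p\Bigl(\sum_lt_l\psi_{jl}\Bigr)\to\varrho_{\tilde p}\Bigl(\sum_lt_l\chi_{Q_l}\Bigr)\qquad\text{if }\max t_l<1.
\end{equation}
If $H(t)<1$, then \eqref{eq:modconv} applies and the limit is less than $1$, so $H_j(t)\le1$ for large $j$.
If $\liminf H_j(t)<1$, then \eqref{eq:modconv} applies again and gives $H(t)\le1$.
By homogeneity, $H_j\to H$ pointwise. The convergence is uniform on bounded sets, because
$|H_j(t)^{r_0}-H_j(\tilde t\,)^{r_0}|\le\sum|t_l-\tilde t_l|^{r_0}$.

\emph{Step 3.} By Lemma \ref{lem:formula},
$$
\|f^{(k)}\|_{p,q}=\inf_\lambda\max_{\nu}\Bigl\|\lambda_\nu^{-\theta}\sum_l|\sigma_{\nu l}|\psi_{k+3\nu,l}\Bigr\|_p,\qquad
\|\sigma\|_*=\inf_\lambda\max_{\nu}H\bigl((\lambda_\nu^{-\theta(x_l)}|\sigma_{\nu l}|)_l\bigr),
$$
where $\lambda_1,\dots,\lambda_N>0$ and $\sum\lambda_\nu\le1$. Let $0<\delta<1/N$. Replacing $\lambda_\nu$ by $(1-N\delta)\lambda_\nu+\delta$
shows that the restriction $\lambda_\nu\ge\delta$ changes both infima at most by the factor $(1-N\delta)^{-1/q^-}$.
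Under this restriction the first maximum converges to the second one uniformly in $\lambda$, by Step 2 and the continuity of $\theta$.
We let $k\to\infty$ and then $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Sufficiency follows from Corollary \ref{cor:r} and Theorem \ref{thm:main}.

Suppose that $\|\cdot|\Bes\|$ is equivalent to an $r$-norm. By Lemma \ref{lem:freeze},
$\|\sum\sigma^j\|_*^r\le C\sum\|\sigma^j\|_*^r$ for all finite families, with $C$ independent of $N$, $m$ and the points $x_l$.
We apply this to the matrix units, which have quasi-norm $1$. For $m=1$ their sum has quasi-norm $N^{1/q(x_1)}$, so $q(x_1)\ge r$ for every $x_1$.
For $N=1$ and points $x_1,\dots,x_m$ in the nonempty open set $\{p<t\}$, where $p^-<t<\infty$, their sum has quasi-norm at least $m^{1/t}$.
So $t\ge r$. This proves (i).

If $\|\cdot|\Bes\|$ is a norm, then $p,q\ge1$ by (i), and every $\|\cdot\|_*$ is a norm by Lemma \ref{lem:freeze}.
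Suppose that no $c\in[0,1]$ satisfies \eqref{eq:C}. Take $c$, $z_\pm$ and $E_\pm$ from the proof of Theorem \ref{thm:main},
and pick $x_1\in E_+$, $x_2\in E_-$. The construction in that proof applies to $\tilde p,\tilde q$, with $Q_1,Q_2$ in place of $E_+,E_-$.
The resulting functions $h_t$ are constant on each of the two cubes. Hence $\|\cdot\|_*$ violates the triangle inequality for $N=m=2$,
a contradiction.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AH} A. Almeida and P. H\"ast\"o, \emph{Besov spaces with variable smoothness and integrability},
J. Funct. Anal. \textbf{258} (2010), 1628--1655.

\bibitem{DHHR} L. Diening, P. Harjulehto, P. H\"ast\"o and M. R\r{u}\v{z}i\v{c}ka,
\emph{Lebesgue and Sobolev spaces with variable exponents}, Lecture Notes in Math. 2017, Springer, 2011.

\bibitem{GG} A. Ghorbanalizadeh and P. G\'orka, \emph{Completeness and separability of the spaces of variable
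integrability and summability}, Proc. Amer. Math. Soc. \textbf{149} (2021).

\bibitem{IN} M. Izuki and T. Noi, \emph{Duality of Besov, Triebel--Lizorkin and Herz spaces with variable exponents},
Rend. Circ. Mat. Palermo \textbf{63} (2014).

\bibitem{KV} H. Kempka and J. Vyb\'\i ral, \emph{A note on the spaces of variable integrability and summability of
Almeida and H\"ast\"o}, Proc. Amer. Math. Soc. \textbf{141} (2013), 3207--3212; arXiv:1102.1597.

\bibitem{RG} R. Roohi Seraji and A. Ghorbanalizadeh, \emph{Geometric properties of variable mixed Lebesgue-sequence spaces},
arXiv:2401.03211.

\end{thebibliography}

\end{document}
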